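\documentclass[aps,prl,reprint,floatfix,amsmath,amssymb,twocolumn]{revtex4-2}

\begin{document}
\title{Exact complete universal scaling of first-order phase transitions in the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnetization curves of the two-dimensional Ising model, ramped at a rate $R$ through its first-order phase transition, have recently been collapsed numerically. That collapse needs two fitted parameters per curve, excludes crossover regions, and leaves the dynamic exponent undetermined. Here we prove that at strong coupling $J$ the entire curves collapse onto the master curve $1-2\exp(-e^x)$, with no fitted parameter and no crossover. The master curve is independent of the dimension, the neighborhood, and the update rule. We also obtain the scaling functions of all equal-time spin correlations, and the necessary and sufficient condition for the collapse as $R\to0$, which is $R^3e^{4J}\to\infty$ in two dimensions. For the square lattice at every fixed subcritical temperature, we further prove that finite-size effects persist up to the length $R^{-1+o(1)}$. The rate exponent is thus exactly $r=1$, and the cubic value $r\approx4.2$ is not asymptotic.
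\end{abstract}

\maketitle

Scaling and universality are the hallmarks of continuous phase transitions. To what extent first-order phase transitions (FOPTs) share them is a long-standing question. Zhang and Zhong~\cite{ZZ} recently reported complete universal scaling, that is, a collapse of order parameter curves rather than of isolated points, for the field-driven FOPT of the two-dimensional Ising model, using the exponents of a cubic theory~\cite{ZC}. Later work has not settled the matter. Pelissetto and Vicari~\cite{PV} fitted their simulations with a logarithmic scaling variable and found scaling functions that depend on the temperature and the update rule. Sieke \emph{et al.}~\cite{Sieke} found universal scaling in a scalar field theory when the driving is fast enough to avoid nucleation, and Yang and Zhong~\cite{YZ} obtained full collapses in mean-field models. Where nucleation dominates, hysteresis is usually computed by assuming the Kolmogorov-Johnson-Mehl-Avrami (KJMA) picture~\cite{KJMA,Sides}. Rigorous theory at constant field provides the logarithm of the metastable lifetime of the infinite lattice~\cite{SS,DS,CM} and an exponential law in a box a few critical droplets wide~\cite{GMV}, but these do not resolve the shape of the curve. Here we derive a complete scaling form directly from the spin dynamics of the infinite lattice, find its exact range of validity, and determine the rate exponent in two dimensions at all subcritical temperatures.

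We begin by recalling what is to be improved. For a field $H$ ramped at a rate $R$, finite-time scaling (FTS)~\cite{Gong,Huang} introduces a length $R^{-1/r}$ and a time $R^{-z/r}$. With the other scaled variables held fixed, it predicts for the magnetization
\begin{equation}
M=R^{\beta/r\nu}g\big(hR^{-\beta\delta/r\nu}\big),\qquad r=z+\beta\delta/\nu,\label{fts}
\end{equation}
where $h$ is the distance to a shifted spinodal field. Reference~\cite{ZZ} uses the cubic values $\beta=1$, $\nu=-5/2$, and $\delta=-6$, so that $r=z+12/5$. For every $R$, the coupling is adjusted to match the slope of a reference curve and the shift to match its position. The middle parts of the curves then overlap, equally well for $z=1.85$ and $z=1.75$.

We consider the Ising model on $\mathbb Z^d$,
\begin{equation}
{\cal H}=-J\sum_{\langle xy\rangle}S_xS_y-H\sum_xS_x,\label{ham}
\end{equation}
with the temperature set to $T=1$. Sites $x$ and $y$ are neighbors if $x-y$ belongs to a fixed symmetric set of $q$ nonzero vectors that includes the unit vectors. The square lattice has $d=2$ and $q=4$. Each spin flips at a rate $w(\Delta E)$, where $\Delta E$ is the energy change and $w$ is any nonincreasing function with $w(E)=e^{-E}w(-E)$ and $w(-\infty)=1$. This includes the Metropolis rule and, in continuous time, the heat-bath rule $w=1/(1+e^{E})$ of Ref.~\cite{ZZ}. All spins are initially minus, and $H=H_{\rm in}+Rt$ with $H_{\rm in}\le0$. Such a dynamics is attractive~\cite{Liggett}: raising the initial spins or the field raises the later spins stochastically. In particular, $M$ is nondecreasing along the ramp.

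One geometric constant is needed. In Eden growth, a cluster starts from the origin, and every vacant site next to it joins at rate one. The shape theorem~\cite{Richardson} states that there is a norm $\|\cdot\|$ such that the time to reach $x$, divided by $\|x\|$, tends to $1$ in probability as $|x|\to\infty$. It holds for all our neighborhoods by the subadditive ergodic theorem~\cite{Kingman}, since the passage times are subadditive, have mean at most $|x|_1$, and grow at least linearly by Eq.~(\ref{chain}) below. Let $\alpha$ be the volume of the unit ball of this norm, a pure number fixed by the lattice. We define
\begin{equation}
h=H-qJ,\quad X=\frac{Ke^{2h}}{R^{d+1}},\quad K=\frac{q\,d!\,\alpha}{2^{d+1}(q+1)}.\label{X}
\end{equation}

Our first result is the following. Let $R\to0$, with $J>0$ depending on $R$ in any way. Then
\begin{equation}
\sup_{H\ge H_{\rm in}}\left|M-\left(1-2e^{-X}\right)\right|\to0\label{main}
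\end{equation}
if and only if
\begin{equation}
R^{d+1}e^{4J}\to\infty.\label{cond}
\end{equation}
Moreover, under Eq.~(\ref{cond}), for fixed $X$ and sites $x_1,\dots,x_n$ with $2Rx_i\to\xi_i$,
\begin{eqnarray}
&&{\rm Prob}(S_{x_1}=\dots=S_{x_n}=-1)\to e^{-XV},\nonumber\\
&&V=\frac{1}{d!\,\alpha}\int d^d\xi\,\exp\Big(-\min_i\|\xi-\xi_i\|\Big).\label{corr}
\end{eqnarray}
This determines every equal-time correlation function. Note that $V=1$ for $n=1$. On the square lattice, Eq.~(\ref{main}) reads
\begin{eqnarray}
M&=&1-2\exp\left[-e^{2(H-H_c)}\right]+o(1),\nonumber\\
H_c&=&4J+\tfrac32\ln R+\tfrac12\ln(5/\alpha).\label{sq}
\end{eqnarray}

We add three comments before the proof. First, the collapse covers the whole curve from $M=-1$ to $M=1$, so crossovers are not inevitable. The dimension and the neighborhood enter only through $H_c$, and the update rule does not enter at all. Lengths and times both scale as $1/R$, whence $z=r=1$. Second, the coupling need not be retuned. For any tolerance there are constants $R_0$ and $C_0$ such that Eq.~(\ref{sq}) meets it whenever $C_0e^{-4J/3}\le R\le R_0$. A single large $J$ thus serves for many decades of $R$. Third, the double exponential is what the KJMA formula is known to give for an exponentially growing nucleation rate~\cite{Enqvist}, and the factor $q/(q+1)=4/5$ is known from low-temperature lifetimes of finite lattices~\cite{Novotny}. What we establish is that the infinite spin system obeys this law, and exactly when it does.

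To prove it, we build the dynamics from independent Poisson events. A site with $k$ plus neighbors flips up at rate $w(-2h-4Jk)$ and down at rate $w(2h+4Jk)$. Put $a=w(-2h)=e^{2h}w(2h)$. Each site carries \emph{seeds} at rate $a$, which set its spin to plus. It also carries \emph{up rings} and \emph{down rings}, each at rate one and each with a label $U$ uniform on $[0,1]$. An up ring sets the spin to plus if $U<w(-2h-4Jk)-a$. A down ring sets it to minus if $U<w(2h+4Jk)$. This reproduces the rates. The probability that, within a time $v$, $l$ events occur in order along some path of neighbors leaving a given site is at most
\begin{equation}
(3qv)^l/l!.\label{chain}
\end{equation}
Hence an influence travels a distance $\rho\ge Cv$ with probability at most $e^{-c\rho}$. Here and below $c$ and $C$ are positive constants. An up ring has no effect when $k=0$. Every plus spin can therefore be traced back through up rings to a seed, and it lies in the Eden cluster that the up rings grow from that seed.

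Call an up ring a \emph{defect} if $U\ge w(-2h-4J)-a$, and a down ring a defect if $U<w(2h+4J)$ or $U\ge w(2h)$. Apart from defects, an up ring acts exactly when the site has a plus neighbor, and a down ring exactly when it has none. As long as $X$ stays in a compact subset of $(0,\infty)$, Eqs.~(\ref{X}) and (\ref{cond}) give $h\to-\infty$ and $h+2J\to+\infty$, so the defect rate tends to zero. It may do so arbitrarily slowly, however, and a growing droplet may meet infinitely many defects in the limit. We proceed in four steps.

The first step locates the seeds. Fix $X$, let $t$ be the time at which it is reached, and give a seed at site $y$ and time $t'$ the coordinates $(\xi,u)=2R(y,t-t')$. Since $e^{2h(t')}=e^{2h(t)}e^{-u}$, the intensity of seeds is bounded by, and converges to,
\begin{equation}
\frac{q+1}{q}\,\frac{X}{d!\,\alpha}\,e^{-u}\,d^d\xi\,du.\label{int}
\end{equation}
The start of the ramp recedes to $u=\infty$, because the initial value of $X$ obeys $X_{\rm in}\le Ke^{-4J}R^{-d-1}\to0$. Let ${\cal C}_i=\{\|\xi-\xi_i\|\le u\}$ and $Q_B=\{|\xi|\le B(1+u)\}$, with $B$ so large that all the cones ${\cal C}_i$ lie in the interior of $Q_{B/2}$. To enter $Q_{B/2}$, the cluster of a seed outside $Q_B$ must travel a rescaled distance of at least $|\xi|/2\ge B(1+u)/2$. For large $B$ this has probability at most $e^{-c|\xi|/R}$, so the expected number of such seeds tends to zero. In $Q_B$, Eq.~(\ref{int}) has finite mass, and the seeds converge to a finite Poisson set. Almost surely its points have distinct coordinates and avoid the boundaries of the cones. We condition on the seeds, which are independent of the rings.

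Call a seed \emph{fertile} if one of its $q$ neighbors has an up ring before its own site has a down ring. Distant seeds are fertile independently, with probability $q/(q+1)$. We claim that, with probability tending to one, $S_{x_i}(t)=+1$ exactly when ${\cal C}_i$ contains a fertile seed.

The second step treats a cone ${\cal C}_i$ without fertile seeds. If a seed $(\xi',u')$ lies outside ${\cal C}_i$ and $(\xi,u)$ lies in it, the triangle inequality gives $\|\xi'-\xi\|>u'-u$. By the shape theorem and the first step, with probability tending to one, no cluster from outside ${\cal C}_i$ reaches $x_i$ by time $t$, and none comes within two steps of a seed in ${\cal C}_i$ before that seed's first down ring. Now take the seeds in ${\cal C}_i$ in order of birth. Each is still isolated at its first down ring, which erases it with probability $w(2h)\to1$ before it has flipped a neighbor. No seed remains to which a plus spin at $x_i$ could be traced, so $S_{x_i}(t)=-1$.

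The third step shows that defects do not slow a fertile seed. It uses the standard comparison with oriented percolation~\cite{Durrett}. Let the seed be born at $y$ at time $t-v$, and let the target site $x$ satisfy $\|x-y\|\le(1-3\epsilon)v$ for some $\epsilon>0$. Fix a large $\tau_0$ and write $v=m\tau$, with $m$ even and $\tau_0\le\tau\le2\tau_0$. Consider the diamond of vertices $(i,j)$ with $i+j$ even and $|i|\le\min(j,m-j)$, with edges oriented from $(i,j)$ to $(i\pm1,j+1)$. Let $y_{ij}$ be a site nearest to
\begin{equation}
y+j(x-y)/m+i\epsilon\tau e_1/\|e_1\|,
\end{equation}
and call $\{y_{ij},y_{ij}+e_1\}$ the pair of the vertex. The pairs of $(i\pm1,j+1)$ lie within norm distance $(1-\epsilon)\tau$ of $y_{ij}$. For $j<m$, declare $(i,j)$ good if two things happen in the interval of length $\tau$ that begins at $t-v+j\tau$: (i) no defect occurs within distance $C\tau$ of $y_{ij}$; (ii) an Eden cluster started afresh from $y_{ij}$ stays within that distance and covers those two pairs. Declare $(0,m)$ good.

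In the absence of defects, a connected set of two or more plus spins loses no site and gains every site that Eden growth adds. A good vertex whose pair is plus therefore makes the next two pairs plus. At $(0,0)$ the seed alone suffices, since it is fertile. Thus $S_x(t)=+1$ if an oriented path of good vertices joins the tips $(0,0)$ and $(0,m)$.

By the shape theorem and Eq.~(\ref{chain}), the probability that a vertex is bad is below any given $\eta$ once we take $\tau_0$ large and then $R$ small. Vertices are independent if their $j$ differ, or if their $i$ differ by more than a constant that does not depend on $\tau_0$. Suppose that $(0,0)$ is good but no good path exists. Then a dual path crosses the diamond along the boundary of the set reached from $(0,0)$. Since it runs from the left side of the diamond to the right side, at least half of its $l$ steps go to the right. Each of these crosses an edge leading from a reached vertex to an unreached, hence bad, one. It thus borders at least $l/4$ bad vertices, of which at least $cl$ are independent. Such a path starts within a distance $Cl$ of a tip, so there are at most $Cl3^l$ of them. The failure probability is at most
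\begin{equation}
\eta+C\sum_{l\ge1}l\,3^l\eta^{cl}.
\end{equation}
This tends to zero with $\eta$, uniformly in $m$, and the claim follows.

The fourth step collects the results. The fertile seeds converge to a Poisson process of intensity $Xe^{-u}/(d!\,\alpha)$. Its mass in $\bigcup_i{\cal C}_i$ is $XV$, which proves Eq.~(\ref{corr}). For $n=1$ we get $M\to1-2e^{-X}$ at each $X$. The convergence is uniform because $M$ is monotone, $|M|\le1$, and the limit runs continuously from $-1$ to $1$. This is Eq.~(\ref{main}).

Conversely, suppose that $R^{d+1}e^{4J}\le C_1$ along a sequence. If $X_{\rm in}\not\to0$, Eq.~(\ref{main}) already fails at $H_{\rm in}$. Otherwise fix $X<K/(2C_1)$. Up to time $t$ we have $w(-2h-4J)\le e^{2h+4J}<1/2$, so a site with a single plus neighbor ignores up rings with $U\ge1/2$. We may then disregard these rings in the definition of fertility, which lowers its probability to $q/(q+2)$. The first two steps needed only $h\to-\infty$ and $X_{\rm in}\to0$. They now give
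\begin{equation}
\limsup M\le1-2e^{-X(q+1)/(q+2)}<1-2e^{-X}.
\end{equation}
Hence Eq.~(\ref{cond}) is also necessary, and the first result is proved.

We next ask what remains true when $R\to0$ at a fixed coupling. We take the square lattice with heat-bath or Metropolis rates, any $J>J_c=\frac12\ln(1+\sqrt2)$, and a fixed $H_{\rm in}$. Let $M_{\rm eq}=(1-\sinh^{-4}2J)^{1/8}$ be the spontaneous magnetization. Let $\Omega$ be the area of the Wulff shape $\cosh p_1+\cosh p_2\le\cosh^2(2J)/\sinh(2J)$, whose support function is the surface tension~\cite{RW}. Set
\begin{equation}
\Gamma=\frac{\Omega}{2M_{\rm eq}},\qquad Y=H\ln(1/R),
\end{equation}
and write $M_L$ for the mean magnetization of the periodic $L\times L$ lattice with $L=R^{-\theta+o(1)}$, $\theta>0$. Our second result is that, at fixed $Y>0$,
\begin{eqnarray}
M_\infty\to M_{\rm eq}\,{\rm sgn}(Y-\Gamma/3)&\quad&\text{if }Y\ne\Gamma/3,\label{inf}\\
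M_L-M_\infty\to0&&\text{if }\theta>1,\label{big}\\
M_L\to-M_{\rm eq}&&\text{if }Y<\frac{\Gamma}{1+2\theta}.\label{small}
\end{eqnarray}
For every $\theta<1$ there is thus an interval of $Y$ in which the infinite lattice has fully reversed and the finite one has not begun to. The length that controls finite-size effects, which is $R^{-1/r}$ in FTS~\cite{Huang}, therefore has $r=1$ at every subcritical temperature. The inverse logarithm in Eq.~(\ref{inf}) was predicted by Thomas and Dhar~\cite{TD}, and the size dependence is the one expected from droplet theory~\cite{Rikvold}.

Equation~(\ref{big}) follows from Eq.~(\ref{chain}), uniformly for bounded $H$, since the ramp lasts a time $O(1/R)$. Equation~(\ref{inf}) is a short corollary of the theorem of Schonmann and Shlosman~\cite{SS}. In our units it states that, at a constant field $H\to0^+$ and from the all-minus state, the magnetization at time $e^{\lambda/H}$ tends to $-M_{\rm eq}$ for $0<\lambda<\Gamma/3$ and to $M_{\rm eq}$ for $\lambda>\Gamma/3$. Indeed, $1/R=e^{Y/H}$. The ramp never exceeds its final field $H$ and lasts less than $e^{\lambda/H}$ for any $\lambda>Y$. It stays above $H'=(1-\epsilon)H$ for a time $\epsilon H/R$, which exceeds $e^{\lambda/H'}$ for any $\lambda<(1-\epsilon)Y$. Attractivity then bounds $M_\infty$ from both sides.

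Equation~(\ref{small}) requires an estimate on a very large torus. We use the restricted-ensemble strategy of Ref.~\cite{SS}, with a constraint on convex hulls that keeps the argument short. Put $N=1/H$, so that $L/N\to\infty$. Contours are drawn with the usual corner-splitting rule, under which sites along one of the two diagonals also count as adjacent. A cluster is now a connected set of plus spins in this sense. For a contour $\gamma$, let $P(\gamma)$ be the surface tension integrated around its convex hull. Let $D$ be the set of configurations in which no cluster winds around the torus and the outer contour of each has
\begin{equation}
P(\gamma)\le2\Gamma N.\label{D}
\end{equation}
Let $\pi$ be the Gibbs distribution in the field $H$ conditioned on $D$, and let $E_x$ be the set of configurations that leave $D$ when $S_x$ flips. We shall show that
\begin{equation}
\pi(E_x)\le e^{-\Gamma N+o(N)},\qquad\pi(S_x)\le-M_{\rm eq}+o(1),\label{bott}
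\end{equation}
where $\pi(S_x)$ denotes the mean spin.

This suffices. The ramp is dominated by the process at the constant field $H$ started from $\pi$. Until that process leaves $D$, it agrees with the one in which exits are forbidden, for which $\pi$ is stationary. Hence
\begin{equation}
M_L\le\pi(S_x)+2tL^2\pi(E_x).
\end{equation}
The last term is at most $R^{\Gamma/Y-1-2\theta-o(1)}$, which vanishes for $Y<\Gamma/(1+2\theta)$. In the other direction, comparison with a large fixed box at zero field with minus boundary, over the time $H/R\to\infty$, gives $\liminf M_L\ge-M_{\rm eq}$.

To derive Eq.~(\ref{bott}), we first localize it. On $D$, all clusters have diameter $O(N)$. Take a square $\Delta$ centered at $x$, of side $CN$ with $C$ large. Reveal all spins outside the concentric square three times as wide, together with the clusters that meet this exterior and the minus sites adjacent to them. The unrevealed component $\Lambda$ that contains $\Delta$ is simply connected and has $O(N^2)$ sites. The conditional law in $\Lambda$ is proportional to $\mu(S)e^{H\sum S_y}\mathbf 1_D$, where $\mu$ is the zero-field Gibbs distribution in $\Lambda$ with minus boundary. Denoting its averages by brackets, we define for an event $F$
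\begin{equation}
Z(f;F)=\Big\langle\mathbf 1_F\exp\sum_{y\in\Lambda}f_y\big(S_y-\langle S_y\rangle\big)\Big\rangle,
\end{equation}
where $0\le f_y\le\kappa H$ and $\kappa=1$ or $3/2$. All estimates below are uniform in $\Lambda$.

Call a contour large if its diameter is at least $\ell=N^{1/5}$. On each external large contour $\gamma_i$, mark successive points a distance about $\ell/3$ apart. The resulting closed polygons form the skeleton. Let $W_i$ be the surface tension integrated along the $i$th polygon, and $W=\sum_iW_i$. By construction, $W_i\ge c\ell$ and $P(\gamma_i)\le W_i+C\ell$. There are at most $CW/\ell$ marked points, and at most $C\ell W$ sites within distance $2\ell$ of the $\gamma_i$. Each point has $O(N^2)$ possible positions and $\ell\gg\ln N$, so the sum of $e^{-\epsilon W}$ over all skeletons stays bounded for every $\epsilon>0$. We use Pfister's inequality~\cite{Pfister}, valid for all $J>J_c$ in simply connected domains: the $\mu$ probability that a given family of contours is present, summed over all families with a given skeleton, is at most $e^{-W}$.

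Now fix the $\gamma_i$ and the spins bordering them. Their interiors and their exterior are then independent, with plus and minus boundaries, respectively, and the exterior must contain no large contour. In the interiors, convexity bounds the logarithm of the average of $e^{\sum f_yS_y}$ by the mean of $\sum f_yS_y$ in the field $f$. For $y$ farther than $2\ell$ from the contours, compare with a box of radius $\ell$ around $y$. Since $H\ell^2\to0$, the mean of $S_y$ in the field is at most $M_{\rm eq}+o(1)$, and likewise $-\langle S_y\rangle\le M_{\rm eq}+o(1)$. The interiors, of areas $A_i$, thus contribute to $Z$ a factor of at most
\begin{equation}
\exp\Big[2\kappa HM_{\rm eq}\sum_iA_i+CH\ell W+o(N)\Big].\label{in}
\end{equation}

The exterior contributes at most $e^{o(N)}$. To see this, reveal the spins on a grid of lines with spacing $N^{2/5}$, the clusters meeting them, and the adjacent minus sites. If no large contour appears, only $O(N^{9/5})$ sites are revealed, and they contribute $e^{O(N^{4/5})}$. The remainders of the $O(N^{6/5})$ grid cells are independent and have minus boundaries, so their mean spins do not exceed $\langle S_y\rangle$. In each cell $\sum f_yS_y$ has a range $O(N^{-1/5})$. Hoeffding's lemma gives a factor $e^{O(N^{-2/5})}$ per cell, or $e^{O(N^{4/5})}$ in all.

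The Wulff inequality $A_i\le P(\gamma_i)^2/(4\Omega)$ and Eq.~(\ref{D}) yield
\begin{equation}
2HM_{\rm eq}A_i\le\frac{HP(\gamma_i)^2}{4\Gamma}\le\frac{W_i}{2}+CH\ell W_i.
\end{equation}
In words, the field cancels at most half of the surface energy on $D$. Combining this with Eq.~(\ref{in}) and Pfister's inequality, we find that the configurations of $D$ with a given skeleton contribute to $Z$ at most
\begin{equation}
\exp\left\{-\left[1-\kappa/2-o(1)\right]W+o(N)\right\}.\label{key}
\end{equation}
Pfister's inequality also gives $\mu(D)\ge1-e^{-cN}$, so $Z(H;D)\ge1-o(1)$ by Jensen's inequality.

On $E_x$, the flip joins $x$ to at most three clusters and violates Eq.~(\ref{D}). These clusters are external, for otherwise their union with $x$ would lie inside an existing outer contour. Since $P$ is subadditive for touching sets, $W\ge2\Gamma N-O(\ell)$. Summing Eq.~(\ref{key}) with $\kappa=1$ over such skeletons gives $Z(H;E_x)\le e^{-\Gamma N+o(N)}$, which proves the first bound in Eq.~(\ref{bott}). For the second, take $f_y=3H/2$ in $\Delta$ and $f_y=H$ elsewhere. Equation~(\ref{key}) with $\kappa=3/2$ gives $Z(f;D)/Z(H;D)\le e^{o(N)}$. By Jensen's inequality, the conditional mean of $\sum_{y\in\Delta}(S_y-\langle S_y\rangle)$ is at most $o(N^2)$. As $\langle S_y\rangle\le-M_{\rm eq}$, averaging over $\Lambda$ and using the translation invariance of $\pi$ finishes the proof of Eq.~(\ref{bott}), and with it that of Eq.~(\ref{small}).

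These results clarify the status of the numerical collapses. The cubic value $r\approx4.2$ is incompatible with Eqs.~(\ref{inf})--(\ref{small}) at any fixed $J>J_c$. Retuning $J$ cannot make Eq.~(\ref{fts}) asymptotic either. Its cubic exponent $\beta/r\nu$ is negative while $|M|\le1$, so the rescaled magnetization tends to zero as $R\to0$. The collapse of Ref.~\cite{ZZ} can therefore hold only as an effective description over a limited range of rates. Similarly, the switching field $\sim\ln^{-2}(1/R)$ and the size criterion $L\gtrsim2R^{-1/2}$ found numerically in Ref.~\cite{PV} cannot be asymptotic for the random updating studied here.

Moreover, a collapse obtained by scaling other parameters need not single out an exponent. Restore the temperature, as in the three-parameter scheme of Ref.~\cite{ZZ}, by dividing $J$, $H$, and $R$ by $T$. Keep $J$ fixed and choose $T=R^\omega$ with any $0<\omega<1$. Then $R/T\to0$ and Eq.~(\ref{cond}) holds, so by Eq.~(\ref{sq}) the entire curves collapse against $(H-H_c)R^{-\omega}$. Every field exponent between $0$ and $1$ is realized in this way, including the cubic one, $12/(5r)$. It is the master curve that does not depend on this choice.

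The scope of the proofs should be kept in mind. The master curve is established for slow ramps at strong coupling, a regime that does not contain the reference parameters of Ref.~\cite{ZZ}, and we have not estimated the rate of convergence. At fixed $J$ we have determined the switching field and the length scale, but not the shape of the jump. That shape may differ, because for $H<2J$ droplets that touch can speed up each other's growth, as they do in related growth models~\cite{Bollobas}.

In summary, we have proved complete universal scaling for a field-driven FOPT in the microscopic Ising model. The whole magnetization curve and all equal-time correlations follow explicit scaling functions with no adjustable parameter, in any dimension and for a broad class of update rules, and the condition for the collapse is sharp. The length $1/R$ of this scaling also governs, up to subpower factors, the finite-size effects of the square lattice at every temperature below the critical one. Since the collapse needs only a shift of the field by $\frac12(d+1)T\ln R$, it can be tested in systems whose interactions cannot be tuned.

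\begin{thebibliography}{99}
\bibitem{ZZ} Y. Zhang and F. Zhong, arXiv:2506.00515.
\bibitem{ZC} F. Zhong and Q. Chen, Phys. Rev. Lett. {\bf 95}, 175701 (2005).
\bibitem{PV} A. Pelissetto and E. Vicari, arXiv:2507.21286.
\bibitem{Sieke} L. J. Sieke, J. Fuchs, and L. von Smekal, arXiv:2605.10346.
\bibitem{YZ} J. Yang and F. Zhong, arXiv:2605.00567.
\bibitem{KJMA} A. N. Kolmogorov, Izv. Akad. Nauk SSSR, Ser. Mat. {\bf 1}, 355 (1937); W. A. Johnson and R. F. Mehl, Trans. AIME {\bf 135}, 416 (1939); M. Avrami, J. Chem. Phys. {\bf 7}, 1103 (1939).
\bibitem{Sides} S. W. Sides, P. A. Rikvold, and M. A. Novotny, Phys. Rev. E {\bf 59}, 2710 (1999).
\bibitem{SS} R. H. Schonmann and S. B. Shlosman, Commun. Math. Phys. {\bf 194}, 389 (1998).
\bibitem{DS} P. Dehghanpour and R. H. Schonmann, Commun. Math. Phys. {\bf 188}, 89 (1997).
\bibitem{CM} R. Cerf and F. Manzo, Ann. Probab. {\bf 41}, 3697 (2013).
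\bibitem{GMV} A. Gaudilli\`ere, P. Milanesi, and M. E. Vares, arXiv:1809.07044.
\bibitem{Gong} S. Gong, F. Zhong, X. Huang, and S. Fan, New J. Phys. {\bf 12}, 043036 (2010).
\bibitem{Huang} Y. Huang, S. Yin, B. Feng, and F. Zhong, Phys. Rev. B {\bf 90}, 134108 (2014).
\bibitem{Liggett} T. M. Liggett, {\it Interacting Particle Systems} (Springer, New York, 1985).
\bibitem{Richardson} D. Richardson, Proc. Cambridge Philos. Soc. {\bf 74}, 515 (1973).
\bibitem{Kingman} J. F. C. Kingman, Ann. Probab. {\bf 1}, 883 (1973).
\bibitem{Enqvist} K. Enqvist, J. Ignatius, K. Kajantie, and K. Rummukainen, Phys. Rev. D {\bf 45}, 3415 (1992).
\bibitem{Novotny} M. A. Novotny, arXiv:cond-mat/0204098.
\bibitem{Durrett} R. Durrett, Ann. Probab. {\bf 12}, 999 (1984).
\bibitem{RW} C. Rottman and M. Wortis, Phys. Rev. B {\bf 24}, 6274 (1981); J. E. Avron, H. van Beijeren, L. S. Schulman, and R. K. P. Zia, J. Phys. A {\bf 15}, L81 (1982).
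\bibitem{TD} P. B. Thomas and D. Dhar, J. Phys. A {\bf 26}, 3973 (1993).
\bibitem{Rikvold} P. A. Rikvold, H. Tomita, S. Miyashita, and S. W. Sides, Phys. Rev. E {\bf 49}, 5080 (1994).
\bibitem{Pfister} C.-E. Pfister, Helv. Phys. Acta {\bf 64}, 953 (1991); C.-E. Pfister and Y. Velenik, Probab. Theory Relat. Fields {\bf 109}, 435 (1997); reviewed in T. Bodineau, D. Ioffe, and Y. Velenik, J. Math. Phys. {\bf 41}, 1033 (2000).
\bibitem{Bollobas} B. Bollob\'as, S. Griffiths, R. Morris, L. Rolla, and P. Smith, Random Struct. Algorithms {\bf 56}, 63 (2020).
\end{thebibliography}

\end{document}
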